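\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\cH{\mathcal H}
\newcommand\cT{\mathcal T}
\newcommand\cQ{\mathcal Q}
\newcommand\cL{\mathcal L}
\newcommand\cK{\mathcal K}
\newcommand\cM{\mathcal M}
\newcommand\Hm{H_{\rm mat}}
\newcommand\Hp{H_{\rm ph}}
\newcommand\Hi{\mathcal H_{\rm inf}}
\newcommand\Hl{\mathcal H_{\rm low}}
\newcommand\Si{S_{\rm inf}}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\eps{\varepsilon}

\title{Time evolution in the standard model of non relativistic QED\\
(optimal Markov approximation and two-photon decay)}
\author{Claude}
\date{Autonomous unpublished manuscript}

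\begin{document}
\maketitle

\begin{abstract}
We study an atom coupled with strength $g$ to the quantized electromagnetic field, starting from a bound state and the photon vacuum. First, under the Fermi Golden Rule (FGR) hypothesis, we prove that a Markov semigroup gives the transition probabilities up to $O(g^2)$, uniformly in time, and that this order is optimal. The model has $N$ electrons, Coulomb singularities and the quadratic term. Neither an infrared regularization nor the dipole approximation is used. Second, we remove (FGR). The error is then $O(g^2+g^4t)$, and no uniform bound holds in general. Indeed, we prove that the $2s$ state of spinless hydrogen decays according to the law $e^{-\gamma_*g^4t}$, where $\gamma_*>0$ is the two-photon rate. Including this rate restores a Markov approximation for hydrogen at all times.
\end{abstract}

\tableofcontents

\section{Introduction and results.}

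In the picture of Bethe and Salpeter \cite{BS}, an excited atom descends through its energy levels according to a Markov process. We ask how accurately, and for how long, this process describes the dynamics of the Pauli-Fierz Hamiltonian when the coupling constant $g$ is small.

Amour and Nourrigat \cite[Theorem 1.4]{AN} treat one electron in a smooth potential. They assume (FGR), impose an infrared regularization and drop the quadratic term. Their error is $O(g(1+t^2))$, which is not small at the lifetime $t\sim g^{-2}$, and it becomes $O(g)$ in the dipole approximation. We obtain the optimal error $O(g^2)$ at all times, keeping only the ultraviolet cut-off among these simplifications. We then examine what happens when (FGR) fails, as it does for hydrogen.

\subsection{Pauli-Fierz Hamiltonian.}

The state space is $\cH=\cH_{\rm mat}\otimes\cH_{\rm ph}$. Here $\cH_{\rm ph}$ is the symmetric Fock space over the transversal fields in $L^2(\R^3;\C^3)$, with vacuum $\Psi_0$, annihilation operators $a(k)$ and Hamiltonian $\Hp=\int|k|a^*(k)a(k)\,dk$. Scalar products are antilinear in the first variable, and sums over vector components are implicit.

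\medskip\noindent{\bf Matter Hamiltonian.}
The space $\cH_{\rm mat}$ is $L^2(\R^{3N})$, or $L^2(\R^{3N};\C^{2^N})$, or the antisymmetric subspace of one of these. We set $\Hm=-\Delta+V$, where $V$ is a real function, $\Delta$-bounded with relative bound zero, and symmetric in the case of fermions. Coulomb potentials are allowed.

Fix $E_0\notin\sigma(\Hm)$ with $\lambda_{\min}:=\inf\sigma(\Hm)<E_0<\inf\sigma_{\rm ess}(\Hm)$. Let $\Si$ be the finite set of eigenvalues below $E_0$, and $\Pi_\lambda$ the eigenprojections. Set
\[
\Pi=\sum_{\lambda\in\Si}\Pi_\lambda,\qquad \Pi^\perp=1-\Pi,\qquad \Hi={\rm Ran}\,\Pi .
\]
The elements of $\Hi$ and their derivatives of order at most two decay exponentially in the $L^2$ sense \cite{CT}. Operators on $\Hi$ are extended by zero. We denote by $\cK$ the algebra of those which commute with $\Hm$.

\medskip\noindent{\bf Interaction operator.}
Let $\phi\in\mathcal S(\R)$ be real, with no condition on $\phi(0)$. Let $\pi_k$ be the projection on $k^\perp$, $p_j=-i\nabla_{x_j}$, and $\sigma_j$ the Pauli matrices. Take $\kappa\in\R$, with $\kappa=0$ if there is no spin. Define
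\[
h_j(k)=\frac{\phi(|k|)}{|k|^{1/2}}e^{-ik\cdot x_j}\pi_k,\qquad
E(k)=\sum_{j=1}^Nh_j(k)(-2p_j-i\kappa\,\sigma_j\wedge k).
\]
The vector potential at $x_j$ is $A_j=A_j^{\rm an}+A_j^{\rm cr}$, where $A_j^{\rm an}=\int h_j(k)^*a(k)dk$ and $A_j^{\rm cr}$ is its adjoint. For $\eta\in\{0,1\}$, set
\begin{gather*}
H=H_0+H_I,\qquad H_0=\Hm+\Hp,\qquad H_I=gH_{\rm int}+\eta g^2H_{\rm quad},\\
H_{\rm int}=\int\big(a^*(k)E(k)+E(k)^*a(k)\big)dk,\qquad H_{\rm quad}=\sum_j:\!A_j^2\!:\,.
\end{gather*}
For $\eta=1$ this is, up to an additive constant, the standard model
\[
\sum_j\big((p_j-gA_j)^2+g\kappa\,\sigma_j\cdot{\rm curl}\,A_j\big)+V+\Hp .
\]
The model of \cite{AN} has $N=1$, $\kappa=\eta=0$ and $\phi(0)=0$, the factor $-2$ being absorbed in $\phi$. The dipole approximation replaces $e^{-ik\cdot x_j}$ by $1$. It is allowed unless stated otherwise.

Throughout, $g>0$ is sufficiently small, and constants are independent of $g$ and $t$.

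\subsection{Statement of results.}

For $X$ bounded on $\cH_{\rm mat}$, define an operator $\Sigma(t,g)X$ on $\Hi$ by
\[
\la u,(\Sigma(t,g)X)v\ra=\la e^{-itH}(u\otimes\Psi_0),Xe^{-itH}(v\otimes\Psi_0)\ra .
\]
This is the compression to $\Hi$ of the operator $S^{\rm mat}(t,g)X$ of \cite{AN}. If $\pi_v$ is the projection on a unit vector $v$, the marginal transition probability is $P(t,g,u,v)=\la u,(\Sigma(t,g)\pi_v)u\ra$.

Set $E_\omega(k)=\sum_{\lambda-\mu=\omega}\Pi_\mu E(k)\Pi_\lambda$, with $\lambda,\mu\in\Si$. The differences $\omega$ are the Bohr frequencies. Define self-adjoint elements $\Lambda,\Gamma$ of $\cK$ and a map $\mathcal J$ on $\cL(\Hi)$ by
\begin{gather*}
\Lambda-\tfrac i2\Gamma=-\sum_{\lambda\in\Si}\int\Pi_\lambda E(k)^*(\Hm+|k|-\lambda-i0)^{-1}E(k)\Pi_\lambda\,dk,\\
\mathcal JX=2\pi\sum_{\omega>0}\int_{|k|=\omega}E_\omega(k)^*XE_\omega(k)\,d\sigma(k).
\end{gather*}
Then $\Gamma=\mathcal J\Pi\ge0$. Put
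\begin{equation}\label{gen}
\cL X=-i[\Lambda,X]+\tfrac12(\Gamma X+X\Gamma)-\mathcal JX,\qquad G(s)=e^{-s\cL},\qquad \cL_0X=i[\Hm,X].
\end{equation}
The generator is of Lindblad form. Thus $G(s)$ is a contraction semigroup on $\cL(\Hi)$ with $G(s)\Pi=\Pi$. It commutes with $\cL_0$, and its restriction to $\cK$ is the semigroup of \cite[Theorem 3.1]{AN}.

\medskip\noindent{\bf Hypothesis (FGR).} The kernel of $\Gamma$ in $\Hi$ is ${\rm Ran}\,\Pi_{\lambda_{\min}}$.

\subsubsection{Markovian approximation.}

\begin{theo}\label{T1}
Assume (FGR). Let $X\in\cK$ be scalar on ${\rm Ran}\,\Pi_{\lambda_{\min}}$, which is automatic if $\lambda_{\min}$ is simple. Then, for all $t\ge0$,
\[
\|\Sigma(t,g)X-G(g^2t)X\|\le Cg^2\|X\| .
\]
\end{theo}

This improves both parts of \cite[Theorem 1.4]{AN}. It follows from the next result, in which (FGR) is not assumed.

\begin{theo}\label{T2}
For all $X\in\cK$, $c\in\C$ and $t\ge0$,
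\begin{equation}\label{main}
\|\Sigma(t,g)X-G(g^2t)X\|\le Cg^2\Big(\|X\|+|c|+\int_0^{g^2t}\|G(s)X-c\Pi\|\,ds\Big).
\end{equation}
In particular the left hand side is at most $C(g^2+g^4t)\|X\|$.
\end{theo}

The order $g^2$ cannot be improved, even with another Markov semigroup, since every such semigroup fixes $\Pi$.

\begin{theo}\label{T3}
Suppose that $\phi\not\equiv0$ on $(0,\infty)$ and that the dipole approximation is not made. For each unit eigenvector $u\in\Hi$ there are $t,c>0$ such that $\la u,(\Pi-\Sigma(t,g)\Pi)u\ra\ge cg^2$ for all small $g$.
\end{theo}

We can also approximate the whole reduced density matrix in trace norm.

\begin{theo}\label{T4}
Assume (FGR) and that $\lambda_{\min}$ is simple. For every bounded $X$ on $\cH_{\rm mat}$ and all $t\ge0$,
\[
\|\Sigma(t,g)X-e^{t\cL_0}G(g^2t)(\Pi X\Pi)\|\le C\min\{g,\ g^2\log(2+t)\}\,\|X\| .
\]
The bound is $Cg^2\|X\|$ in the dipole approximation. It is also $Cg^2\|X\|$ in the full model if $u\otimes\Psi_0$ is replaced by the energy-localized state \eqref{init}.
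\end{theo}

The logarithm comes from the component of $u\otimes\Psi_0$ above the ionization threshold. We do not know whether it can be removed. Theorems \ref{T1}--\ref{T4} are proved in Section 4.

The generator \eqref{gen} goes back to Davies \cite{Da}. Time-uniform errors of order $g^2$ are known for finite level systems: see Merkli \cite{Me1} at positive temperature, and \cite{AN0} for spins in QED. Under weaker regularity, \cite{Me2} obtains $O(g^{1/4})$. De Roeck and Kupiainen \cite{DK} prove relaxation for massless spin-boson models. The higher order master equations of \cite{AgN} require bounded couplings and field correlations with a finite first moment, and both conditions fail here. For the standard model, \cite{BFS,HHH,AFFS} estimate survival amplitudes, which do not describe the states reached after emission.

\subsubsection{The hydrogen atom.}

Take $N=1$, no spin, $\eta=1$, $V=-\mathcal Z/|x|$ and $\phi>0$, without the dipole approximation. Let $u_1,u_2$ be the normalized $1s$ and $2s$ states, with energies $\lambda_1,\lambda_2$ and projections $\pi_1,\pi_2$. Put $\omega_0=\lambda_2-\lambda_1$ and suppose $E_0>\lambda_2$. One has $\Gamma u_2=0$, so (FGR) fails and $G$ leaves the atom in the $2s$ state forever.

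For $|k|+|k'|=\omega_0$, let $r(k)=(\Hm+|k|-\lambda_2)^{-1}$ and
\begin{gather*}
M_{\alpha\beta}(k,k')=\big\la u_1,\big(2(h_1(k)h_1(k'))_{\alpha\beta}-E_\alpha(k)r(k')E_\beta(k')-E_\beta(k')r(k)E_\alpha(k)\big)u_2\big\ra,\\
\gamma_*=\pi\iint\delta(|k|+|k'|-\omega_0)\,|M(k,k')|^2\,dk\,dk'.
\end{gather*}
This is the two-photon rate of G\"oppert-Mayer \cite{GM} and Breit and Teller \cite{BT}, with retardation included.

\begin{theo}\label{T5}
i) One has $0<\gamma_*<\infty$ and
\[
\lim_{g\to0}\ \sup_{t\ge0}\big|P(t,g,u_2,u_2)-e^{-\gamma_*g^4t}\big|=0 .
\]
ii) Suppose that $\ker\Gamma$ is spanned by $u_1$ and $u_2$. For $X\in\cK$, set $m=\la u_2,Xu_2\ra-\la u_1,Xu_1\ra$. Then
\[
\lim_{g\to0}\ \sup_{t\ge0}\big\|\Sigma(t,g)X-G(g^2t)\big(X-m(1-e^{-\gamma_*g^4t})\pi_2\big)\big\|=0 .
\]
The hypothesis of ii) holds if $\Si=\{\lambda_1,\lambda_2\}$. For any fixed number of levels, it holds for all $\mathcal Z$ outside a discrete set.
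\end{theo}

Thus Theorem \ref{T1} is false without (FGR), and the term $g^4t$ in Theorem \ref{T2} is attained at times of order $g^{-4}$. Theorem \ref{T5} is proved in Section 5. We do not give a rate of convergence.

Hasler, Herbst and Huber \cite[Section 1]{HHH} note that their decay theorem excludes the level containing the $2s$ state, and ask for decay estimates there. In their scaling the phase $e^{-ik\cdot x}$ depends on $g$, whereas here it is fixed, as in \cite{AN}. An abstract treatment of a vanishing golden rule constant, under smoothness assumptions on the resolvent, is given in \cite{CJN}.

\subsection{Method.}

For a vacuum initial state, $a(k)e^{-itH}(u\otimes\Psi_0)$ is the field radiated by the atom. This observation is classical in quantum optics \cite{AKE}, and it is also used in \cite{AN}. We turn it into a norm $\cQ$ in which a smeared annihilation operator counts as a factor $g$. The dynamics is bounded in this norm at low energy, and grows only logarithmically in general. In the dual norm, the error in the Markov substitution for $a(k)$ gains one more power of $g$. Field correlations decay like $t^{-2}$, which is enough to absorb the logarithm. The resulting master equation has an error $O(g^4)$ per unit time.

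\section{Localization and decay estimates.}

For $m=1,2$, let $W_m$ be the domain of $(H_0-\lambda_{\min}+1)^{m/2}$, with norm $\|\cdot\|_m$. Let $W_m^{\rm mat}$ be the Sobolev spaces, and put $w_n=\la x\ra^n$. For fermions, the operators $x_j,p_j,\sigma_j$ taken separately map into the unsymmetrized space, on which all our norms are also defined. We set
\[
J(k)=E(k)+2\eta g\sum_jh_j(k)A_j,\qquad\text{so that}\qquad [a(k),H]=|k|a(k)+gJ(k).
\]
The standard facts that we use are collected in Appendices A and B.

\subsection{States below the ionization threshold.}

Fix $\max\Si<E_3<E_2<E_1<E_0$, and let $\Hl={\rm Ran}\,1(H\le E_1)$. Let $\mathcal C$ be a circle in $\{{\rm Re}\,z<E_0\}$ enclosing $[\lambda_{\min}-1,E_1]$. For $\psi\in\Hl$ and $z\in\mathcal C$, put $\psi^z=(z-H)^{-1}\psi$, the inverse being taken in $\Hl$. Set $R(z)=(z-H_0)^{-1}\Pi^\perp$, which is analytic for ${\rm Re}\,z<E_0$. The following is a form, uniform in $g$, of the known localization of such states \cite{BFS,Gr}.

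\begin{lemm}\label{loc}
For $\psi\in\Hl$ and every $n$, one has $\|w_n\psi\|_2\le C_n\|\psi\|$ and $\|w_n\Pi^\perp\psi\|_2\le C_ng\|\psi\|$. Moreover,
\begin{equation}\label{cont}
\Pi^\perp\psi=\frac1{2\pi i}\oint_{\mathcal C}R(z)H_I\psi^z\,dz .
\end{equation}
\end{lemm}

\begin{proof}
Let $b=E_0-\lambda_{\min}$. Then $H+b\Pi\ge E_0-Cg$, and $\psi^z=(z-H-b\Pi)^{-1}(\psi-b\Pi\psi^z)$. Integration over $\mathcal C$ gives
\[
\psi=-\frac b{2\pi i}\oint(z-H-b\Pi)^{-1}\Pi\psi^z\,dz .
\]
The first bound follows from \eqref{wres}, since $w_n\Pi$ is bounded. Integrating $\Pi^\perp\psi^z=R(z)(\psi+H_I\psi^z)$ gives \eqref{cont}. The second bound then follows from \eqref{wres} and the first bound applied to $\psi^z$.
\end{proof}

\subsection{Oscillatory integrals.}

Write $k=\rho\theta$ with $\theta\in S^2$. For a normed space $Y$, let $\cT(Y)$ be the space of functions $F$ with components in $Y$ such that $\tilde F(\rho,\theta)=\rho^{1/2}F(\rho\theta)$ is $C^6$ on $[0,\infty)\times S^2$ and
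\[
\|F\|_{\cT(Y)}=\max_{|\alpha|\le6}\ \sup_{\rho,\theta}\ \la\rho\ra^2\|\partial^\alpha\tilde F(\rho,\theta)\|_Y<\infty .
\]
Each derivative of $e^{-ik\cdot x_j}$ costs one power of $x$. Hence $\|J\Psi\|_{\cT(\cH)}\le C\|w_7\Psi\|_1$.

\begin{lemm}\label{osc}
i) Let $\beta$ be a sesquilinear form on $Y_1\times Y_2$, and $F_i\in\cT(Y_i)$, all of norm at most one. Then
\[
\Big|\int e^{-i\tau|k|}\beta(F_1(k),F_2(k))\,dk\Big|\le C\la\tau\ra^{-2},\qquad\tau\in\R .
\]
For $\tau\ge0$ and $\omega>0$, the same bound holds with an extra factor $|k|/(|k|-\omega-i\eps)$, uniformly in $\eps>0$. This integral has a limit as $\eps\to0$.

ii) For $F\in\cT(\cH)$ and $\Psi\in W_1$,
\[
\Big|\int e^{-i\tau|k|}\la F(k),J(k)\Psi\ra\,dk\Big|\le C\la\tau\ra^{-1}\|F\|_{\cT(\cH)}\|\Psi\|_1 .
\]
In the dipole approximation, $\la\tau\ra^{-1}$ can be replaced by $\la\tau\ra^{-2}$.
\end{lemm}

\begin{proof}
{\it Point i).} The integral equals $\int_0^\infty e^{-i\tau\rho}\rho f(\rho)d\rho$, where $f$ and its derivatives up to order three are $O(\la\rho\ra^{-4})$. Two integrations by parts give the first bound. For the second, write
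\[
(\rho-\omega-i\eps)^{-1}=i\int_0^\infty e^{-is(\rho-\omega-i\eps)}ds .
\]
Three integrations by parts give $\int_0^\infty e^{-i(\tau+s)\rho}\rho^2f\,d\rho=O(\la\tau+s\ra^{-3})$, and we integrate this in $s$.

{\it Point ii).} The function $J(k)\Psi$ is a finite sum of terms $\rho^{-1/2}\phi_1(\rho)c(\theta)e^{-i\rho\theta\cdot x_j}\Psi'$, with $\phi_1$ Schwartz, $c$ smooth and $\|\Psi'\|\le C\|\Psi\|_1$. For one such term, put $f=(1-\Delta_\theta)^2(\rho\,\overline{\phi_1c}\,\tilde F)$. Let $K$ be the kernel of $(1-\Delta_\theta)^{-2}$ on $S^2$, which is bounded. With $y=\tau+\theta\cdot x_j$, the integral is
\[
\int_{S^2}\int_0^\infty\Big\la f(\rho,\theta'),\int_{S^2}K(\theta,\theta')e^{-i\rho y}d\theta\ \Psi'\Big\ra\,d\rho\,d\theta' .
\]
Write $e^{-i\rho y}=\la y\ra^{-2}(1-\partial_\rho^2)e^{-i\rho y}$ and integrate by parts, using $f(0,\cdot)=0$. In each resulting term, $\Psi'$ is multiplied by a function of $x_j$ bounded by $C\int_{S^2}\la\tau+\theta\cdot x_j\ra^{-2}d\theta$. This integral is $O(\la\tau\ra^{-2})$ if $|x_j|\le|\tau|/2$, and $O(\la x_j\ra^{-1})$ in all cases. It is therefore $O(\la\tau\ra^{-1})$ uniformly in $x_j$. In the dipole approximation, $y=\tau$.
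\end{proof}

\subsection{A norm measuring the local field.}

\begin{defi}
For $\Phi\in D(\Hp^{1/2})$, set
\[
q(\Phi)=\sup\Big\{\Big|\int e^{-i\tau|k|}\la F(k),a(k)\Phi\ra dk\Big|\ :\ \tau\in\R,\ \|F\|_{\cT(\cH)}\le1\Big\}.
\]
Let $\cQ$ be $W_1$ with the norm $\|\Phi\|_\cQ=\|\Phi\|_1+g^{-1}q(\Phi)$. Let $\cQ^*$ be $\cH$ with the norm $\sup\{|\la\Phi,\cdot\ra|:\|\Phi\|_\cQ\le1\}$.
\end{defi}

The Cauchy-Schwarz inequality gives $q(\Phi)\le C\|\Hp^{1/2}\Phi\|$. For a bounded matter operator $Z$, the test function $Z^*F$ gives $q(Z\Phi)\le\|Z\|q(\Phi)$. So $Z$ is bounded on $\cQ$ if it is also bounded on $W_1^{\rm mat}$. Writing $a^*(F)=\int a^*(k)F(k)dk$, we have
\begin{equation}\label{triv}
\|\Phi\|_\cQ\le Cg^{-1}\|\Phi\|_1,\qquad
|\la\Phi,a^*(F)\ra|\le q(\Phi)\|F\|_{\cT(\cH)},\qquad
\|a^*(F)\|_{\cQ^*}\le g\|F\|_{\cT(\cH)}.
\end{equation}

\begin{prop}\label{prop}
i) One has $\|e^{-itH}\Phi\|_\cQ\le C\log(2+|t|)\|\Phi\|_\cQ$. The logarithm can be omitted if $\Phi\in\Hl$, or in the dipole approximation.

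ii) If $f$ is a constant plus a function in $H^\infty(\R)=\bigcap_mH^m(\R)$, then $f(H)$ is bounded on $\cQ$, uniformly in $g$. In particular $\|\psi^z\|_\cQ\le C\|\psi\|_\cQ$ for $\psi\in\Hl$ and $z\in\mathcal C$.
\end{prop}

\begin{proof}
Insert \eqref{pull} in the definition of $q$. The first term contributes at most $q(\Phi)$, since $e^{itH}$ preserves the norm of $\cT(\cH)$. By Lemma \ref{osc} ii), the second is at most
\[
Cg\|\Phi\|_1\sup_\tau\int_0^{|t|}\la\tau+s\ra^{-1}ds\le Cg\log(2+|t|)\|\Phi\|_1 .
\]
If $\Phi\in\Hl$, then $Je^{-isH}\Phi$ is bounded in $\cT(\cH)$ by Lemma \ref{loc}. Lemma \ref{osc} i) then gives the integrable kernel $\la\tau+s\ra^{-2}$, as does the dipole approximation. Point ii) follows from i) by Fourier inversion. For $\psi^z$, take $f\in C_c^\infty$ equal to $(z-\cdot)^{-1}$ on $[\lambda_{\min}-1,E_1]$.
\end{proof}

Let $\cM$ be the normed space of matter operators $Z$ such that $w_7Zw_7$ is bounded from $W_{-1}^{\rm mat}$ to $W_1^{\rm mat}$. If $Z\in\cM$, then $EZ$ and $ZE$ belong to $\cT(\cL(\cH_{\rm mat}))$. If $X\in\cL(\Hi)$, then $EX$ and $XE$ belong to $\cT(\cM)$.

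\begin{prop}\label{src}
Let $\psi\in\Hl$ with $\|\psi\|_\cQ\le1$, and let $n\ge0$.

i) The function $J\psi$ is $O(1)$ in $\cT(\cQ)$, and $\|w_nA_j^{\rm an}\psi\|\le Cg$.

ii) One has $\Pi^\perp\psi=g\,a^*(F)+\Theta$, where $\|w_n\Theta\|_2\le Cg^2$, $\|w_nF\|_{\cT(W_2)}\le C$ and
\begin{equation}\label{Fk}
F(k)=\frac1{2\pi i}\oint R(z-|k|)E(k)\psi^z\,dz .
\end{equation}

iii) For $Z\in\cM$, one has $\|[H_I,Z]\psi-g\,a^*([E,Z]\psi)\|\le Cg^2\|Z\|_\cM$.

iv) The function $(J-E\Pi)\psi$ is $O(g)$ in $\cT(\cH)$ and $O(g^2)$ in $\cT(\cQ^*)$. For $\|Z\|_\cM\le1$, the vector $[H_I,Z]\psi$ is $O(g)$ in $\cH$ and $O(g^2)$ in $\cQ^*$.

v) For every bounded matter operator $X$, one has $|\la\psi,(X-\Pi X\Pi)\psi\ra|\le Cg^2\|X\|$.
\end{prop}

\begin{proof}
{\it Point i).} The vectors $w_n\psi$ and $w_np_j\psi$ are $O(1)$ in $\cQ$. For the part $\Pi\psi$, this holds because $w_n\Pi$ and $w_np_j\Pi$ are bounded on $\cQ$. For the part $\Pi^\perp\psi$, it follows from Lemma \ref{loc} and the first inequality in \eqref{triv}. That inequality also bounds $gw_nA_j\psi$ in $\cQ$. The claim on $J\psi$ follows.

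For any unit vector $\Phi'$, the function $h_j(\cdot)w_7^{-1}\Phi'$ is bounded in $\cT(\cH)$. Hence
\begin{equation}\label{ann}
\|A_j^{\rm an}\Phi\|\le Cq(w_7\Phi).
\end{equation}
This gives the second claim. Since $w_np_j\psi$ is also bounded in $\cQ$, the same argument gives $\|w_n\int E(k)^*a(k)\psi\,dk\|\le Cg$.

{\it Point ii).} In \eqref{cont}, the quadratic term contributes $O(g^2)$. So does the annihilation part of $gH_{\rm int}$, by the last estimate applied to $\psi^z$. For the creation part, use $R(z)a^*(k)=a^*(k)R(z-|k|)$. The weighted bounds follow from Lemma \ref{loc} and \eqref{wres}.

{\it Point iii).} The quadratic term is $O(g^2)$, because $Z$ commutes with $\Hp$. The annihilation part of $g[H_{\rm int},Z]\psi$, paired with a unit vector $\Phi$, equals $g\int\la[Z^*,E(k)]\Phi,a(k)\psi\ra dk$. This is at most $Cg\,q(\psi)\|Z\|_\cM$.

{\it Point iv).} We have $(J-E\Pi)\psi=E\Pi^\perp\psi+2\eta g\sum_jh_jA_j\psi$. The bounds in $\cH$ follow from Lemma \ref{loc}, Point iii) and \eqref{cre}. By i) and ii), each derivative $\partial^\alpha$ of $\rho^{1/2}(J-E\Pi)\psi$ has the form $\la\rho\ra^{-2}(g\,a^*(F')+O(g^2))$, with $F'$ bounded in $\cT(\cH)$. By \eqref{triv}, such a vector is $O(g^2\la\rho\ra^{-2})$ in $\cQ^*$. The same argument applies to $[H_I,Z]\psi$, by iii).

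{\it Point v).} Write $X-\Pi X\Pi=\Pi^\perp X+\Pi X\Pi^\perp$. By ii) and \eqref{triv}, $|\la\Phi,\Pi^\perp\psi\ra|\le C(g\,q(\Phi)+g^2\|\Phi\|)$. Take $\Phi=X\psi$ and $\Phi=X^*\Pi\psi$.
\end{proof}

\section{Properties of the semigroup.}

\subsection{The emission operator and the generator.}

Define
\[
B(k)=-\sum_{\lambda\in\Si}(\Hm+|k|-\lambda-i0)^{-1}E(k)\Pi_\lambda .
\]
It satisfies
\begin{equation}\label{hom}
[\Hm,B(k)]+|k|B(k)=-E(k)\Pi .
\end{equation}

\begin{lemm}\label{LB}
There are $B_0,B_\omega\in\cT(\cM)$, indexed by the positive Bohr frequencies, such that
\[
B(k)=B_0(k)+\sum_{\omega>0}\frac{|k|}{|k|-\omega-i0}B_\omega(k).
\]
\end{lemm}

\begin{proof}
By \eqref{wres}, $\Pi^\perp B\in\cT(\cM)$. Next, $\Pi B=-\sum_\omega E_\omega/(|k|-\omega-i0)$. The terms with $\omega<0$ are regular. For $\omega>0$, use
\[
\frac1{\rho-\omega-i0}=\frac1\omega\Big(\frac\rho{\rho-\omega-i0}-1\Big).
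\]
For $\omega=0$, the identity $2\sum_jp_j=i[\Hm,\sum_jx_j]$ gives $\Pi_\lambda\sum_jp_j\,\Pi_\lambda=0$. So the smooth function $\rho^{1/2}\sum_\lambda\Pi_\lambda E(\rho\theta)\Pi_\lambda$ vanishes at $\rho=0$ and can be divided by $\rho$.
\end{proof}

The last step is the reason why no infrared regularization is needed. For $X\in\cL(\Hi)$, Lemmas \ref{osc} and \ref{LB} allow us to define the bounded operator
\[
\mathcal R'X=-i\int\big(B(k)^*[E(k),X]+[E(k)^*,X]B(k)\big)dk .
\]
We put $\mathcal RX=\Pi(\mathcal R'X)\Pi$.

\begin{lemm}\label{avg}
There is a linear map $\mathcal N$ on $\cL(\Hi)$ such that $[\cL_0,\mathcal N]=\mathcal R-\cL$.
\end{lemm}

\begin{proof}
The map $\cL_0$ is diagonalizable, with imaginary eigenvalues. It therefore suffices to show that the mean of $e^{-t\cL_0}\mathcal Re^{t\cL_0}$ over $t\in\R$ is $\cL$. Let $T=\Lambda-\frac i2\Gamma$, which is the part of $\Pi\int E^*B\,dk$ commuting with $\Hm$. The terms $i(B^*EX-XE^*B)$ in $-\mathcal RX$ have mean $i(T^*X-XT)$. The terms $i(E^*XB-B^*XE)$ have mean
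\[
i\sum_\omega\int E_\omega^*XE_\omega\Big(\frac1{|k|-\omega+i0}-\frac1{|k|-\omega-i0}\Big)dk=\mathcal JX .
\]
The sum of the two means is $-\cL X$.
\end{proof}

\subsection{Exponential decay.}

\begin{lemm}\label{dec}
Let $\Pi_\circ$ be the projection on $\ker\Gamma\subset\Hi$, and suppose that it commutes with $\Lambda$. There is $c>0$ such that $\Pi_\circ X\Pi_\circ=0$ implies $\Pi_\circ(G(s)X)\Pi_\circ=0$ and $\|G(s)X\|\le Ce^{-cs}\|X\|$.
\end{lemm}

\begin{proof}
The semigroup generated by $-\cL-\mathcal J$ is $X\mapsto U_s^*XU_s$, with $U_s=e^{-isT}$. The contractions $U_s$ commute with $\Pi_\circ$, and $U_s(\Pi-\Pi_\circ)$ decays exponentially. So this semigroup preserves the space $\{X:\Pi_\circ X\Pi_\circ=0\}$ and decays exponentially on it. The range of $\mathcal J$ lies in that space, since $E_\omega(k)\Pi_\circ=0$ for $|k|=\omega$. Finally, $U_s$ preserves the blocks $\Pi_\mu X\Pi_\nu$, while $\mathcal J$ strictly raises both indices. The Dyson expansion of $G(s)$ in powers of $\mathcal J$ is thus finite, and each term decays exponentially.
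\end{proof}

\section{Markov approximation.}

\subsection{The initial state.}

Choose $\chi\in C_c^\infty((-\infty,E_1))$ with $0\le\chi\le1$ and $\chi=1$ on $[\lambda_{\min}-1,E_2]$. For a unit vector $u\in\Hi$, set
\begin{equation}\label{init}
\psi_0=\chi(H)(u\otimes\Psi_0).
\end{equation}
Put $\psi_t=e^{-itH}\psi_0$, $r_t=e^{-itH}(u\otimes\Psi_0)-\psi_t$ and $\la X\ra_t=\la\psi_t,X\psi_t\ra$. All estimates below are uniform in $u$.

\begin{lemm}\label{ini}
One has $\|r_t\|\le Cg$, $\|\psi_t\|_\cQ\le C$ and $\|a(\cdot)\psi_0\|_{\cT(\cH)}\le Cg$. Also $\la Y\ra_0=\la u,Yu\ra+O(g^2\|Y\|)$ for $Y\in\cL(\Hi)$.
\end{lemm}

\begin{proof}
If $v\in{\rm Ran}\,\Pi_\lambda$, then $(H-\lambda)(v\otimes\Psi_0)=H_I(v\otimes\Psi_0)$. Therefore
\begin{equation}\label{tail}
\|1(H>E_3)(v\otimes\Psi_0)\|\le Cg\|v\|,\qquad v\in\Hi .
\end{equation}
Since $r_0\in{\rm Ran}\,1(H\ge E_2)$, this gives $\|r_t\|\le Cg$ and $\la r_0,v\otimes\Psi_0\ra=O(g^2\|v\|)$. The last assertion follows. The second comes from Proposition \ref{prop}, because $q(u\otimes\Psi_0)=0$.

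For the third, \eqref{pullr} gives
\[
a(k)(H-z)^{-1}(u\otimes\Psi_0)=-g(H+|k|-z)^{-1}J(k)(H-z)^{-1}(u\otimes\Psi_0).
\]
By \eqref{wres}, the norm of this function in $\cT(\cH)$ is at most $Cg$ times a fixed power of $|{\rm Im}\,z|^{-1}$, for bounded $z$. We conclude with the Helffer-Sj\"ostrand formula for $\chi(H)$.
\end{proof}

\subsection{First error term: the emitted field.}

\begin{prop}\label{clos}
For $F\in\cT(\cQ)$ and $t\ge0$,
\[
\Big|\int\la F(k),(a(k)-gB(k))\psi_t\ra\,dk\Big|\le C\big(g^3+g\la t\ra^{-2}\big)\|F\|_{\cT(\cQ)} .
\]
\end{prop}

\begin{proof}
Put $b(k,t)=(a(k)-gB(k))\psi_t$. From \eqref{pull} and \eqref{hom},
\begin{gather}
b(k,t)=e^{-it(H+|k|)}b(k,0)-i\int_0^te^{-i(t-s)(H+|k|)}\,\Xi(k,s)\,ds,\label{duh}\\
\Xi(k,s)=g\big(J(k)-E(k)\Pi+[H_I,B(k)]\big)\psi_s.\notag
\end{gather}
To justify this at the poles, replace $i0$ by $i\eps$ in Lemma \ref{LB}. This adds $i\eps\sum_\omega|k|(|k|-\omega-i\eps)^{-1}B_\omega$ to the right hand side of \eqref{hom}. By Lemma \ref{osc} i), the contribution of this term, tested against $F$, vanishes as $\eps\to0$.

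By Lemmas \ref{ini} and \ref{LB}, $b(\cdot,0)$ is a sum of terms which are $O(g)$ in $\cT(\cH)$, some multiplied by $|k|/(|k|-\omega-i0)$. Its contribution is $O(g\la t\ra^{-2})$ by Lemma \ref{osc} i).

By Proposition \ref{src} iv), $\Xi(\cdot,s)$ is a sum of the same type, with terms $O(g^3)$ in $\cT(\cQ^*)$. Apply Lemma \ref{osc} i) to the form $\beta(\Phi,\Theta)=\la e^{i\tau H}\Phi,\Theta\ra$ on $\cQ\times\cQ^*$, where $\tau=t-s$. Its norm is $O(\log(2+\tau))$ by Proposition \ref{prop}. The contribution of the integral in \eqref{duh} is therefore at most
\[
Cg^3\|F\|_{\cT(\cQ)}\int_0^\infty\la\tau\ra^{-2}\log(2+\tau)\,d\tau.\qedhere
\]
\end{proof}

\subsection{Second error term: the quadratic interaction.}

\begin{prop}\label{quad}
For $X\in\cL(\Hi)$, one has $|\la[H_{\rm quad},X]\ra_t|\le C(g^2+g\la t\ra^{-2})\|X\|$.
\end{prop}

\begin{proof}
Replacing $X$ by $X^*$ if necessary, it suffices to bound $\la H_{\rm quad}X\ra_t$ with $\|X\|\le1$. The mixed terms $\la A_j^{\rm an}\psi_t,A_j^{\rm an}X\psi_t\ra$ are $O(g^2)$, by Proposition \ref{src} i) and \eqref{ann}. Up to conjugation, the two other terms are $\int\la F(k),a(k)\psi_t\ra dk$, with
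\[
F(k)=\sum_jZh_j(k)A_j^{\rm cr}Z'\psi_t,\qquad (Z,Z')=(X^*,1)\ \text{ or }\ (1,X).
\]
Since $w_nZ'\psi_t$ is bounded in $W_2$ for every $n$, $F$ is $O(1)$ in $\cT(\cH)$. Each $\partial^\alpha\tilde F(\rho,\theta)$ has the form $a^*(F')$ with $\|F'\|_{\cT(\cH)}\le C\la\rho\ra^{-2}$. By \eqref{triv}, $F$ is thus $O(g)$ in $\cT(\cQ^*)$.

Now express $a(k)\psi_t$ by \eqref{pull}. The initial term contributes $O(g\la t\ra^{-2})$, by Lemmas \ref{ini} and \ref{osc}. In the integral term, $J\psi_s$ is $O(1)$ in $\cT(\cQ)$. Lemma \ref{osc} i) on $\cQ^*\times\cQ$ bounds that term by $Cg^2\int_0^\infty\la\tau\ra^{-2}\log(2+\tau)d\tau$.
\end{proof}

\subsection{Differential system with constant coefficients.}

\begin{prop}\label{filt}
Let $X$ be bounded on $\cH_{\rm mat}$, $X_0=\Pi X\Pi$ and $c\in\C$. Then
\[
\big|\la X\ra_t-\la u,(e^{t\cL_0}G(g^2t)X_0)u\ra\big|\le Cg^2\Big(\|X\|+|c|+\int_0^{g^2t}\|G(s)X_0-c\Pi\|ds\Big).
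\]
\end{prop}

\begin{proof}
{\it First step.} For $Y\in\cL(\Hi)$,
\[
\frac d{dt}\la Y\ra_t=\la\cL_0Y\ra_t+ig\int\big(\la a\psi_t,[E,Y]\psi_t\ra+\la[Y^*,E]\psi_t,a\psi_t\ra\big)dk+i\eta g^2\la[H_{\rm quad},Y]\ra_t .
\]
The functions $[E,Y]\psi_t$ and $[Y^*,E]\psi_t$ are $O(\|Y\|)$ in $\cT(\cQ)$. Proposition \ref{clos} allows us to replace $a(k)$ by $gB(k)$, which produces $-g^2\la\mathcal R'Y\ra_t$. By Proposition \ref{src} v), we may then replace $\mathcal R'$ by $\mathcal R$. Together with Proposition \ref{quad}, this gives
\begin{equation}\label{ode}
\Big|\frac d{dt}\la Y\ra_t-\la(\cL_0-g^2\mathcal R)Y\ra_t\Big|\le C\big(g^4+g^2\la t\ra^{-2}\big)\|Y\| .
\end{equation}

{\it Second step.} By Lemma \ref{avg},
\[
(\cL_0-g^2\mathcal R)(1+g^2\mathcal N)=(1+g^2\mathcal N)(\cL_0-g^2\cL)+O(g^4).
\]
Let $Y_s=e^{(t-s)(\cL_0-g^2\cL)}(X_0-c\Pi)$. Then \eqref{ode} yields
\[
\Big|\frac d{ds}\la(1+g^2\mathcal N)Y_s\ra_s\Big|\le C\big(g^4+g^2\la s\ra^{-2}\big)\|Y_s\| .
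\]
Here $\|Y_s\|=\|G(g^2(t-s))X_0-c\Pi\|\le\|X\|+|c|$. Integrate over $[0,t]$, and use Lemma \ref{ini} at $s=0$. It remains to note that $\la\Pi\ra_t=1+O(g^2)$, and that $\la X-X_0\ra_t=O(g^2\|X\|)$ by Proposition \ref{src} v).
\end{proof}

\subsection{Proofs of Theorems \ref{T1}, \ref{T2} and \ref{T4}.}

The norm of an operator on $\Hi$ is at most twice its numerical radius. Moreover,
\[
\la u,(\Sigma(t,g)X)u\ra-\la X\ra_t=\la r_t,X\psi_t\ra+\overline{\la r_t,X^*\psi_t\ra}+O(g^2\|X\|).
\]
In view of Proposition \ref{filt}, we only need to bound $\la r_t,X\psi_t\ra$. We take $\|X\|\le1$.

\begin{proof}[Proof of Theorem \ref{T2}]
Let $Y=1(H\ge E_2)X1(H\le E_3)$. Since $X\in\cK$, we have $[H,X]=[H_I,X]$, and so $\|HY-YH\|\le Cg$. With $H$ restricted on each side to the corresponding spectral subspace,
\[
Y=\int_0^\infty e^{-sH}(HY-YH)e^{sH}ds .
\]
Thus $\|Y\|\le Cg/(E_2-E_3)$. By \eqref{tail}, $\|1(H\ge E_2)X\psi_t\|\le Cg$. Hence $|\la r_t,X\psi_t\ra|\le Cg^2$.
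\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Under (FGR), $\Pi_\circ=\Pi_{\lambda_{\min}}$ commutes with $\Lambda$. Choose $c$ with $\Pi_\circ X\Pi_\circ=c\Pi_\circ$. By Lemma \ref{dec}, applied to $X-c\Pi$, the integral in \eqref{main} is $O(\|X\|)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
The same choice of $c$ in Proposition \ref{filt} proves the assertion on the state \eqref{init}. The bound $Cg$ follows from $\|r_t\|\le Cg$.

For the logarithmic bound, $r_0$ is linear in $u$, so we may suppose that the vector $u$ defining $r_0$ is an eigenvector, with eigenvalue $\lambda$. Put $f(y)=(1-\chi(y))(y-i)/(y-\lambda)$. Then
\[
\la r_t,X\psi_t\ra=\big\la H_I(u\otimes\Psi_0),\,f(H)e^{itH}(H-i)^{-1}X\psi_t\big\ra .
\]
The vector on the left is $g\,a^*(Eu\otimes\Psi_0)+O(g^2)$, hence $O(g^2)$ in $\cQ^*$. By \eqref{pullr}, $q((H-i)^{-1}\Phi)\le C(q(\Phi)+g\|\Phi\|)$. So $(H-i)^{-1}X\psi_t$ is bounded in $\cQ$. Proposition \ref{prop} now gives $Cg^2\log(2+t)$, and $Cg^2$ in the dipole approximation.
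\end{proof}

\subsection{Proof of Theorem \ref{T3}.}

The quantity to be estimated is $\|\Pi^\perp e^{-itH}(u\otimes\Psi_0)\|^2$. Let $\Hm u=\lambda u$. Duhamel's formula and the strong convergence of $e^{-isH}$ to $e^{-isH_0}$ give
\[
\lim_{g\to0}g^{-2}\|\Pi^\perp e^{-itH}(u\otimes\Psi_0)\|^2=\int\Big\|\int_0^te^{is(\Hm+|k|-\lambda)}\Pi^\perp E(k)u\,ds\Big\|^2dk .
\]
Divided by $t^2$, the right hand side tends to $\int\|\Pi^\perp E(k)u\|^2dk$ as $t\to0$. It suffices to show that this number is positive.

If it is zero, there is a direction $\theta$ such that the components of
\[
v(\rho)=\sum_je^{-i\rho\theta\cdot x_j}(-2\pi_\theta p_j-i\kappa\rho\,\sigma_j\wedge\theta)u
\]
lie in $\Hi$ for $\rho$ in an interval. By exponential decay, $v$ is real analytic, so this holds for all $\rho$. Now let $\rho\to\infty$, after dividing $v$ by $\rho$ if $\kappa\ne0$. By the Riemann-Lebesgue lemma, this vector tends weakly to zero and its $N$ summands become orthogonal. Its squared norm thus tends to $4\sum_j\|\pi_\theta p_ju\|^2>0$ if $\kappa=0$, and to $2N\kappa^2$ otherwise. This is impossible in a finite dimensional space. \qed

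\section{Two-photon decay of hydrogen.}

We now take the model of Theorem \ref{T5}. Point i) does not depend on $E_0$, and we take $\Si=\{\lambda_1,\lambda_2\}$ when proving it.

\subsection{The decay rates.}

Since $u_1$ and $u_2$ are radial, $\la u_1,e^{-ik\cdot x}pu_2\ra$ is parallel to $k$. Thus $\la u_1,E(k)u_2\ra=0$. It follows that $\Gamma u_2=0$ and that $r(k)E(k)u_2=-B(k)u_2$ has no pole. By Lemma \ref{LB}, $|M(k,k')|\le C(|k||k'|)^{-1/2}$, and so $\gamma_*<\infty$.

To prove that $\gamma_*>0$, let $k'=\rho\theta'$, $k=(\omega_0-\rho)\theta$ and $\rho\to0$. Choose a unit vector $e$ orthogonal to $\theta$ and $\theta'$. Put $y=e\cdot x$ and $\mathcal E_k=-2e^{-ik\cdot x}e\cdot p$. Then
\[
\mathcal E_0=-i[\Hm,y],\qquad i[\mathcal E_k,y]=-2e^{-ik\cdot x}.
\]
The term of order $\rho$ in $\mathcal E_{k'}u_2$ has angular momentum two, so it is annihilated by $\Pi_{\lambda_2}$. Also $\mathcal E_ku_2\perp u_1$. These two facts give
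\[
r(k')\mathcal E_{k'}u_2\to-i(1-\Pi_{\lambda_2})yu_2,\qquad
\la u_1,\mathcal E_{k'}r(k)\mathcal E_ku_2\ra\to i\la u_1,y\mathcal E_ku_2\ra .
\]
The commutator cancels the first term of $M$, and we obtain, with $k=\omega_0\theta$ in the limit,
\[
\frac{(|k||k'|)^{1/2}}{\phi(|k|)\phi(|k'|)}\ e\cdot M(k,k')e\ \longrightarrow\ -i\la u_1,\mathcal E_k\Pi_{\lambda_2}yu_2\ra .
\]
Now $u_1\propto e^{-\mathcal Z|x|/2}$ and $u_2\propto(1-\mathcal Z|x|/4)e^{-\mathcal Z|x|/4}$. Hence $\Pi_{\lambda_2}yu_2$ is a multiple of the $2p$ function $ye^{-\mathcal Z|x|/4}$. This multiple is non zero, since $\int_0^\infty s^4(1-s/2)e^{-s}ds=-36$. With $b=3\mathcal Z/4$, the limit is therefore a non zero multiple of
\[
\int e^{-ik\cdot x}\,\frac{y^2e^{-b|x|}}{|x|}\,dx=\frac{8\pi}{(b^2+\omega_0^2)^2}.
\]
Thus $\gamma_*>0$. The same integral shows that $\Gamma$ does not vanish on the $2p$ states.

The operators $\Lambda$ and $\Gamma$ commute with rotations. They are therefore scalar on each space of fixed quantum numbers $(n,l)$, and Lemma \ref{dec} applies. In particular, the hypothesis of Theorem \ref{T5} ii) holds for two levels.

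For $n\ge3$, rescale $x$ by $\mathcal Z$. Up to positive factors, each contribution of a lower level to $\Gamma$ is a real analytic function of $\mathcal Z\in\R$, equal at $\mathcal Z=0$ to the dipole contribution. By \cite[Appendix B]{HHH}, every eigenfunction with $n\ge3$ has a non zero dipole matrix element with some lower level. So the rate of each $(n,l)$ can vanish only for a discrete set of $\mathcal Z$.

\subsection{Number of emitted photons.}

For $\zeta\ge0$, set $n_\zeta(T)=\int\zeta(|k|)\|a(k)\psi_T\|^2dk$.

\begin{lemm}\label{count}
Let $\zeta\ge0$ be smooth on $[0,\infty)$, constant near infinity, and zero near the positive Bohr frequencies.

i) One has $n_\zeta(T)\le C(g^2+g^4T)$. If $\zeta=\zeta_0(\cdot/\eps)$, with $\zeta_0$ fixed of compact support and $\eps$ small, then $n_\zeta(T)\le C(g^2+\eps g^4T)$ with $C$ independent of $\eps$.

ii) If $\zeta\in C_c^\infty((0,\infty))$, then $n_\zeta(T)=\int_0^T\!\int_0^TK(s',s)\,ds'ds+O(g)$, where
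\[
K(s-\tau,s)=\int\zeta(|k|)e^{i\tau|k|}\la\Xi(k,s-\tau),e^{i\tau H}\Xi(k,s)\ra\,dk=O(g^4\la\tau\ra^{-3}).
\]
Moreover, $n_\zeta(T')\ge n_\zeta(T)-Cg$ whenever $T'\ge T$.
\end{lemm}

\begin{proof}
On the support of $\zeta$, $B$ has no pole. There, $\Xi(\cdot,s)$ agrees with a function which is $O(g^2)$ in $\cT(\cH)$, by Proposition \ref{src} iv). The terms $gB\psi_T$ and $b(\cdot,0)$ are $O(g)$ in $L^2(\zeta dk;\cH)$. So \eqref{duh} gives
\[
n_\zeta(T)^{1/2}=\Big(\int_0^T\!\!\int_0^TK\Big)^{1/2}+O(g).
\]
Two integrations by parts give $K=O(g^4\la\tau\ra^{-2})$. For $\zeta_0(\cdot/\eps)$, after rescaling $\rho$, they give $K=O(g^4\eps^2\la\eps\tau\ra^{-2})$. This proves i).

In case ii), we can integrate by parts three times, and $n_\zeta\le C\la\Hp\ra_T\le C$. Finally, the integral of $K$ over $[T,T']^2$ is a squared norm, and the integral over $[0,T]\times[T,T']$ is $O(g^4)$. This proves the last assertion.
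\end{proof}

\subsection{Proof of Theorem \ref{T5} i).}

Take $u=u_2$ in \eqref{init}. Write $\pi_i\psi_s=u_i\otimes\xi_i(s)$ and $P_i(s)=\|\xi_i(s)\|^2$. Then $P_2(s)=P(s,g,u_2,u_2)+O(g)$.

Proposition \ref{filt} and Lemma \ref{dec}, applied to $\Pi-\Pi_\circ$, show that the $2p$ component of $\psi_s$ is $O(g)$ for all $s$. Also $\|(H_0-\lambda_2)\psi_s\|\le Cg$, by conservation of energy. Uniformly in $s$, we thus have
\begin{equation}\label{en}
\|\psi_s-u_1\otimes\xi_1-u_2\otimes\xi_2\|_2\le Cg,\qquad\|(\Hp-\lambda_2+\lambda_i)\xi_i\|\le Cg .
\end{equation}
In particular $P_1+P_2=1+O(g)$, $\la\xi_1,\xi_2\ra=O(g)$ and $\la\Hp\ra_s=\omega_0P_1(s)+O(g)$.

\medskip\noindent{\it First step: the source at order two.}
Let $B^\perp=\Pi^\perp B$. From \eqref{hom} and $(z-H_0)\psi^z=\psi+H_I\psi^z$, we get
\[
R(z-|k|)E(k)\Pi\psi^z=B^\perp(k)\psi^z-R(z-|k|)B^\perp(k)(\psi+H_I\psi^z).
\]
Integrate over $\mathcal C$ and use Lemma \ref{loc} for $\Pi^\perp\psi^z$. The function \eqref{Fk} is then $B^\perp\psi+O(g)$ in $\cT(W_2)$.

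Fix $\zeta\in C_c^\infty((0,\omega_0))$, $\zeta\ge0$. Proposition \ref{src} i)--iii), \eqref{cre} and \eqref{en} give, uniformly for $|k|\in{\rm supp}\,\zeta$ and $s\ge0$,
\[
\Xi(k,s)=g^2\sum_{i=1,2}a^*\big(f_i(k,\cdot)\otimes\xi_i(s)\big)+O(g^3),
\]
where
\[
f_i(k,k')_{\alpha\beta}=\big(E_\alpha(k)B^\perp_\beta(k')+2(h_1(k)h_1(k'))_{\alpha\beta}+[E_\beta(k'),B_\alpha(k)]\big)u_i .
\]
In this formula the indices denote vector components. If $|k|+|k'|=\omega_0$, then
\[
-\la u_1,B_\alpha(k)E_\beta(k')u_2\ra=-\la u_1,E_\alpha(k)r(k')\Pi E_\beta(k')u_2\ra,
\]
because $\lambda_1+|k|=\lambda_2-|k'|$. Hence $\la u_1,f_2(k,k')\ra=M(k,k')$ on this set.

\medskip\noindent{\it Second step: the emission rate.}
Fix $\tau$ and let $g\to0$. All errors $o(1)$ in this step are uniform in $s\ge\max(0,\tau)$. By \eqref{int}, we may replace $e^{i\tau H}$ by $e^{i\tau H_0}$ in $g^{-4}K(s-\tau,s)$. By conservation of energy and \eqref{en},
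\[
\xi_i(s-\tau)=e^{i\tau\lambda_2}\xi_i(s)+o(1),\qquad e^{i\tau\Hp}\xi_i=e^{i\tau(\lambda_2-\lambda_i)}\xi_i+o(1).
\]
By interpolation, these relations hold in the form norm of $\Hp$.

Now expand the scalar product of the two creation terms by \eqref{wick}. The exchange term is $O(g)$. Indeed, it has the form $\int\la F(k'),a(k')(u_i\otimes\xi_i)\ra dk'$ with $\|F\|_{\cT(\cH)}\le C\|\Hp^{1/2}\xi_l\|$, and $q(u_i\otimes\xi_i)\le q(\psi_s)\le Cg$. In the contraction term we use $\la\xi_1,\xi_2\ra=O(g)$. This gives
\begin{gather*}
g^{-4}K(s-\tau,s)=P_1(s)\kappa_1(\tau)+P_2(s)\kappa_2(\tau)+o(1),\\
\kappa_i(\tau)=\iint\zeta(|k|)\big\la f_i,e^{i\tau(\Hm+|k|+|k'|-\lambda_i)}f_i\big\ra\,dk\,dk'.
\end{gather*}
Integration by parts in $|k|$ shows that $\kappa_i=O(\la\tau\ra^{-3})$.

The spectral measure of $\kappa_1$ is supported away from zero, so $\int\kappa_1=0$. For $\kappa_2$, only the component of $f_2$ along $u_1$ contributes near zero. Therefore
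\[
\int\kappa_2(\tau)d\tau=\gamma_\zeta:=2\pi\iint\zeta(|k|)\,\delta(|k|+|k'|-\omega_0)|M(k,k')|^2dk\,dk'.
\]
By Lemma \ref{count} ii) and dominated convergence in $\tau$, for each fixed $L$,
\begin{equation}\label{rate}
n_\zeta(T)=\gamma_\zeta\,g^4\int_0^TP_2(s)\,ds+o(1),\qquad\text{uniformly for }T\le Lg^{-4}.
\end{equation}

\medskip\noindent{\it Third step: energy balance.}
Let $\eps>0$ be small. Choose $\zeta\in C_c^\infty((0,\omega_0))$ with $0\le\zeta(\rho)\le\rho$, and $\zeta(\rho)=\rho$ on $[\eps,\omega_0-\eps]$. By the symmetry between $k$ and $k'$, $\gamma_\zeta\to\omega_0\gamma_*$ as $\eps\to0$. For all $T$,
\begin{equation}\label{up}
n_\zeta(T)\le\la\Hp\ra_T\le\omega_0P_1(T)+Cg .
\end{equation}

For the converse, let $T\le Lg^{-4}$ and consider the distribution of photon momenta in $\xi_1(T)$. The configurations whose total energy differs from $\omega_0$ by more than $\eps$ have weight $O(g^2\eps^{-2})$, by \eqref{en}. Those containing a photon of energy at most $2\eps$ have weight $O(g^2+\eps L)$, by Lemma \ref{count} i). Those with exactly one photon have weight zero, because $\xi_1$ is rotation invariant and an invariant transversal vector field vanishes.

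In every remaining configuration there are at least two photons, and so all their energies lie in $[2\eps,\omega_0-\eps]$. Consequently,
\begin{equation}\label{low}
n_\zeta(T)\ge\omega_0P_1(T)-C\eps(1+L)-o(1).
\end{equation}
Combine \eqref{rate}, \eqref{up} and \eqref{low}. Letting first $g\to0$ and then $\eps\to0$, we find
\[
1-P_2(T)=\gamma_*g^4\int_0^TP_2(s)ds+o(1),\qquad\text{uniformly for }T\le Lg^{-4}.
\]
Gronwall's lemma gives $P_2(T)=e^{-\gamma_*g^4T}+o(1)$ on this interval.

For $T\ge Lg^{-4}$, use \eqref{up}, the last assertion of Lemma \ref{count}, and \eqref{low} at time $Lg^{-4}$. They give
\[
\limsup_{g\to0}\ \sup_{T\ge Lg^{-4}}P_2(T)\le e^{-\gamma_*L}.
\]
Since $L$ is arbitrary and $\gamma_*>0$, Point i) is proved. \qed

\subsection{Proof of Theorem \ref{T5} ii).}

The operator $X-m\pi_2$ is scalar on $\ker\Gamma$. For it, Theorem \ref{T2} and Lemma \ref{dec} give an error $O(g^2)$ at all times. It remains to treat $X=\pi_2$.

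Set $T=g^{-3}$. For $t\le T$, the claim follows from Theorem \ref{T2}. Since $\cL\pi_2=-\mathcal J\pi_2$, Lemma \ref{dec} shows that $G(s)\pi_2$ converges as $s\to\infty$. In view of Point i), it therefore suffices to prove that, uniformly in $t\ge0$ and in the unit vector $u\in\Hi$,
\begin{equation}\label{restart}
P(T+t,g,u,u_2)=P(T,g,u,u_2)\,P(t,g,u_2,u_2)+O(g^{1/2}).
\end{equation}
We separate the photons already emitted at time $T$ by a factorization of the Fock space, a familiar device in scattering theory \cite{DG}.

\medskip\noindent{\it First step: the photons are outgoing.}
Identify a one-photon function $f$ with $\rho f(\rho\theta)$, extended by zero to $\rho<0$, and put $y=i\partial_\rho$. The free evolution $e^{-it\rho}$ translates $y$ by $t$. Choose $\zeta\in C_c^\infty((0,\infty))$ with $0\le\zeta\le1$ and $\zeta=1$ near the positive Bohr frequencies. Let $D=\zeta1_{y\ge0}\zeta$, and let $Q$ be the spectral projection of $D$ on $[1/2,1]$. Then
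\[
Q\le2D,\qquad 1-Q\le2(1-\zeta^2)+2\zeta1_{y<0}\zeta .
\]
By Lemma \ref{loc}, $y^2\zeta J\psi_s$ is bounded in $L^2(dk;\cH)$. Formula \eqref{pull} and Lemma \ref{ini} thus give
\[
\|1_{y<0}\,\zeta\,a(\cdot)\psi_T\|_{L^2(dk;\cH)}\le Cg+Cg\int_0^T\la\tau\ra^{-2}d\tau\le Cg .
\]
By Lemma \ref{count} i), $n_{1-\zeta^2}(T)\le Cg$. So the mean number of photons of $\psi_T$ in $\ker Q$ is $O(g)$. Moreover, $\|(1-\Pi_\circ)\psi_T\|\le Cg$, by Proposition \ref{filt} and Lemma \ref{dec}. Hence
\begin{equation}\label{split}
\psi_T=u_1\otimes\xi_1+u_2\otimes\xi_2+O(g^{1/2}),
\end{equation}
with $\xi_1,\xi_2$ in the Fock space over ${\rm Ran}\,Q$, and $\|\xi_2\|^2=P(T,g,u,u_2)+O(g^{1/2})$.

\medskip\noindent{\it Second step: these photons decouple.}
Let $Q_t=e^{-it\rho}Qe^{it\rho}$. Define $H'(t)$ as $H$, with the one-photon functions $h^x(k)=\phi(|k|)|k|^{-1/2}e^{-ik\cdot x}\pi_k$ replaced by $(1-Q_t)h^x$. The range of $Q_t$ consists of functions supported in ${\rm supp}\,\zeta$. So $H'(t)$ is self-adjoint on $W_2$ and is $C^1$ in $t$ as a map from $W_2$ to $\cH$. By Kato's theorem \cite[Theorem X.70]{RS}, it generates a unitary propagator $U(t)$ preserving $W_2$.

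For $t\ge0$, we have $\|Q_th^x\|\le\sqrt2\,\|1_{y\ge t}\zeta h^x\|\le C\la t\ra^{-2}\la x\ra^2$. Each Wick monomial of $H-H'(t)$ contains a factor $Q_th^x$. Therefore $\|(H-H'(t))\Phi\|\le Cg\la t\ra^{-2}\|w_2\Phi\|_2$. Duhamel's formula and Lemma \ref{loc} yield
\begin{equation}\label{cook}
\|(e^{-itH}-U(t))\psi\|\le Cg\|\psi\|,\qquad\psi\in\Hl,\quad t\ge0 .
\end{equation}

For $f\in{\rm Ran}\,Q$, the function $e^{-it\rho}f$ is orthogonal to all the coupling functions of $H'(t)$. Thus $e^{it\Hp}U(t)$ commutes with the Weyl operators of ${\rm Ran}\,Q$, and it acts trivially on the corresponding factor of the Fock space. Using \eqref{cook} for $\chi(H)(u_i\otimes\Psi_0)$, we deduce
\[
\|\pi_2U(t)(u_i\otimes\xi_i)\|=\|\xi_i\|\,\|\pi_2U(t)(u_i\otimes\Psi_0)\|=\|\xi_i\|\,P(t,g,u_i,u_2)^{1/2}+O(g).
\]
Finally $P(t,g,u_1,u_2)\le Cg^2$, because $\|(H_0-\lambda_1)e^{-itH}(u_1\otimes\Psi_0)\|\le Cg$. Applying \eqref{cook} to $\psi_T$ and using \eqref{split}, we obtain \eqref{restart}. \qed

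\appendix

\section{Standard photon identities.}

One has $\int|k|\|a(k)\Phi\|^2dk=\|\Hp^{1/2}\Phi\|^2$. For transversal functions $F,F'$ with values in $\cH$, the commutation relations give
\begin{equation}\label{wick}
\la a^*(F),a^*(F')\ra=\int\la F,F'\ra dk+\iint\la a_\beta(k')F_\alpha(k),a_\alpha(k)F'_\beta(k')\ra\,dk\,dk'.
\end{equation}
By the Cauchy-Schwarz inequality, it follows that
\begin{equation}\label{cre}
\|a^*(F)\|\le C\|(1+\Hp)^{1/2}F\|_{\cT(\cH)} .
\end{equation}
The usual relative bounds \cite{BFS} state that $A_j$ maps $W_2$ to $W_1$ and $W_1$ to $\cH$, that $H_{\rm quad}$ is $\Hp$-bounded, and that $\|H_I\Phi\|\le Cg\|\Phi\|_2$. For small $g$, $H$ is therefore self-adjoint on $W_2$, $H\ge\lambda_{\min}-Cg$, and $e^{-itH}$ is uniformly bounded on $W_1$ and $W_2$. Duhamel's formula and interpolation give
\begin{equation}\label{int}
\|(e^{-itH}-e^{-itH_0})\Phi\|\le C(g|t|)^{1/2}\|\Phi\|_1 .
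\end{equation}
For $\Phi\in W_1$ and almost every $k$, the pull-through formula reads
\begin{equation}\label{pull}
a(k)e^{-itH}\Phi=e^{-it(H+|k|)}a(k)\Phi-ig\int_0^te^{-i(t-s)(H+|k|)}J(k)e^{-isH}\Phi\,ds .
\end{equation}
To prove it, smear $e^{is(H+|k|)}a(k)e^{-isH}$ with a function of compact support in $k\ne0$. Then differentiate in $s$ between vectors of $W_2$, and extend by density. A Laplace transform and another density argument give, for $\Phi\in D(\Hp^{1/2})$ and non real $z$,
\begin{equation}\label{pullr}
a(k)(H-z)^{-1}\Phi=(H+|k|-z)^{-1}\big(a(k)\Phi-gJ(k)(H-z)^{-1}\Phi\big).
\end{equation}

\section{Weighted resolvent estimates.}

Let $\tilde H$ be one of $H$, $H+b\Pi$ and $H_0+b\Pi$, where $b=E_0-\lambda_{\min}$. Let $z\notin\sigma(\tilde H)$, with ${\rm Re}\,z$ and $|{\rm Im}\,z|$ bounded above, and put $d={\rm dist}(z,\sigma(\tilde H))$. Then
\begin{equation}\label{wres}
\|w_n(\tilde H-z)^{-1}\Phi\|_2\le C_n(1+d^{-1})^{n+1}\|w_n\Phi\| .
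\end{equation}
The case $n=0$ is the spectral theorem. For $n\ge1$, one has $\|[\tilde H,w_n]\Phi\|\le C\|w_{n-1}\Phi\|_1$, and the estimate follows by induction from
\[
w_n(\tilde H-z)^{-1}=(\tilde H-z)^{-1}w_n+(\tilde H-z)^{-1}[\tilde H,w_n](\tilde H-z)^{-1}.
\]
This identity is justified by first replacing $\la x\ra$ with $\la x\ra/(1+\eps\la x\ra)$. The same proof applies to $\Hm+b\Pi$ on $\cH_{\rm mat}$. Since $R(z)=(z-H_0-b\Pi)^{-1}\Pi^\perp$, the estimate covers $R(z-|k|)$ and its derivatives in $|k|$, uniformly for $z\in\mathcal C$ and $k\in\R^3$.

\end{document}
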